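# The rate of approach to critical percolation in the zero-temperature Ising model on the honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ferromagnetic Ising model on the honeycomb lattice, quenched from independent spins to zero temperature. We prove that, for wrapping clusters, stopping the dynamics at time $t$ is equivalent to running it to the end from an initial state with a bias of order $e^{-2t}$. It follows that the percolation threshold at time $t$ exceeds $1/2$ by an amount of exact order $e^{-2t}$, and that the percolation time $t_p$ of a sample of size $L$ is of order $\ln L$. The prefactor of the logarithm is $1/(2\nu)$ whenever the frozen state has a correlation length exponent $\nu$. The percolation value $\nu=4/3$, which we do not prove, gives $t_p\simeq\frac38\ln L$ and a growing length $e^{8t/3}$, in agreement with published simulations.

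## 1. Introduction

A ferromagnet cooled suddenly below its critical temperature orders through the growth of domains [1]. In two dimensions the large domains soon acquire the geometry of critical percolation clusters [2], and percolation crossing probabilities give the chances that a zero-temperature quench ends in stripes [3]. The time $t_p$ at which the percolating structure is settled diverges with the linear size $L$ of the sample [4].

Blanchard, Cugliandolo, Picco and Tartaglia [5] studied this time on three lattices. They reported powers of $L$ on the square and triangular lattices. On the honeycomb lattice they found $t_p\simeq0.36\ln L$, and an associated length $\ell_p(t)\propto e^{\alpha t}$ with $\alpha=2.65(5)$. These laws come from data collapse, with $\alpha$ a fitting parameter.

The rigorous results on the honeycomb lattice do not give a time-scale. Let $p$ be the initial density of plus spins. At $p=1/2$ there is never an infinite cluster [6], but Howard and Newman proved that the mean cluster size of the frozen state is infinite [7]. Their simulations also support the percolation exponent $\nu=4/3$ for that state. This exponent is proved for a synchronous version of the dynamics, which is critical after one step [8]. For the continuous-time dynamics, criticality was believed to be reached only at $t=\infty$ [8].

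In this paper we prove this belief and find the sharp rate. The threshold $p_c(t)$, above which plus spins percolate at time $t$, satisfies

$$
c\,e^{-2t}\le p_c(t)-\tfrac12\le C\,e^{-2t}.
$$

We also prove the logarithmic law for $t_p$, and the relation $\alpha=2\nu$ between the dynamic rate and the static exponent.

We compare derivatives with respect to two parameters, in the manner of Aizenman and Grimmett [9]. Enhancement and sharp-threshold arguments were applied to majority dynamics on the square lattice, at fixed times, in [10]. Here the comparison has to be sharp as $t\to\infty$, although the range of dependence is unbounded.

Sections 2 and 3 define the model and the observables. Section 4 explains the origin of the rate and states the theorems, and Section 5 completes their proofs. We conclude in Section 6. A crossing estimate is proved in the Appendix.

## 2. The model

The centres of the faces of the honeycomb lattice $\mathbb H$ form a triangular lattice $\Lambda$, with unit spacing and horizontal rows. We work in the plane or on the torus $\mathbb H/L\Lambda$, which has $L^2$ faces and $2L^2$ sites.

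The *data* at a site are an initial spin, equal to $+$ with probability $p$, and a rate-one Poisson clock. All of these are independent. When its clock rings, a spin takes the sign of the majority of its three neighbours. This is the zero-temperature rule of [5], with the same unit of time. A spin that disagrees with the majority is *unstable*.

Every flip lowers the energy, so on the torus the configuration $\sigma_t$ reaches a frozen state $\sigma_\infty$. A cycle of equal spins never changes, because none of its spins can be the first to flip.

Fix a face $f_0$. Let $B_r$ be the set of sites on faces within lattice distance $r$ of $f_0$, and let $C_r=B_r\setminus B_{r-1}$ be its boundary cycle. We take $1/4\le p\le3/4$. Constants $c,C>0$ do not depend on $L$, $t$ or $p$ unless indicated.

We use four general properties.

- **Monotonicity.** For given clocks, $\sigma_t$ is an increasing function of $\sigma_0$.
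- **Positive correlations.** Increasing functions of the spins at finitely many times are positively correlated. This is Harris' theorem for attractive single spin flip dynamics [11]. It remains true when the data on some sites are fixed, since prescribed updates are increasing maps.
- **Locality.** A *chain* is a sequence of rings at increasing times, in which consecutive rings are at different sites of a common face. Influence travels only along chains. Each site shares a face with 12 others, so
$$
P(\text{a chain of $n$ rings starts at a given site and ends before time }s)\le(12es/n)^n. \tag{2.1}
$$
- **Reordering.** The outcome of a finite sequence of rings is unchanged by any permutation that preserves the order of rings at equal or neighbouring sites.

## 3. Observables

In a *$*$-path*, consecutive sites are only required to share a face. On the torus, let $r_\pm\in\{0,1,2\}$ be the dimension of the space spanned by the winding vectors of the $\pm$ cycles. The three values correspond to no wrapping, stripes and the cross topology. Define $r_\pm^*$ in the same way with $*$-cycles. The usual duality between a lattice and its matching lattice reads

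$$
r_++r_-^*=2. \tag{3.1}
$$

In particular $r_++r_-\le2$. Since cycles persist, $r_+$ and $r_-$ never decrease in time. We define

$$
t_{p_1}=\inf\{t:r_++r_-\ge1\},\qquad t_p=\inf\{t:r_++r_-=2\}.
$$

A wrapping cluster first appears at $t_{p_1}$, and the wrapping type is final from $t_p$ on. The *wrapping probabilities* are

$$
W_k(p,t)=P\big(r_+(\sigma_t)\ge k\big),\qquad k=1,2.
$$

We write $W$ for either of them, and $A$ for the corresponding event.

The critical window of the frozen state is described by

$$
\Phi_L(\epsilon)=W_1(\tfrac12-\epsilon,\infty)+W_2(\tfrac12-\epsilon,\infty).
$$

We say that the frozen state *has exponent $\nu$* if, as $L\to\infty$, $\Phi_L(L^{-y})$ tends to $0$ for $0<y<1/\nu$ and to $1$ for $y>1/\nu$. This is the finite-size scaling definition of the correlation length exponent.

For a union of faces $B$, let $\sigma^{B,\pm}$ be the process in which the initial spins in $B$ are set to $\pm$. These spins never flip. Hence $\sigma^{B,\pm}$ does not depend on the data in $B$, and $\sigma^{B,-}\le\sigma\le\sigma^{B,+}$. We call $B$ *pivotal* if $A$ holds for $\sigma^{B,+}$ and fails for $\sigma^{B,-}$. This event depends only on the data outside $B$, and it is preserved when $B$ is enlarged. Set

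$$
a_r=P(B_r\text{ is pivotal}).
$$

If changing the data at one site changes $A$, then every face containing that site is pivotal. Conversely, if a face is pivotal, then raising its six initial spins one at a time changes $A$ at some step. Russo's formula therefore gives

$$
cL^2a_0\le\partial_pW\le2L^2a_0. \tag{3.2}
$$

The Efron–Stein inequality gives, for any set of sites $B$,

$$
E\,\mathrm{Var}(1_A\mid\text{data outside }B)\le|B|\,a_0. \tag{3.3}
$$

Finally, call a site *decisive* at time $t$ if it is unstable and its flip would take $r_+$ from below $k$ to at least $k$. Since $r_+$ never decreases,

$$
\partial_tW=\sum_vP(v\text{ is decisive at time }t). \tag{3.4}
$$

## 4. The phenomenon

### 4.1 Pinched faces

A face has 0, 2, 4 or 6 broken bonds. We call it *pinched* if it has at least four, so that domain walls meet in it. The monotonicity in part (a) below was used in [6] to bound the number of flips of a spin.

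**Lemma 1.**

(a) *The number of broken bonds on a face never increases.*

(b) *A flip at a site with no pinched face changes neither $r_+$ nor $r_-$.*

(c) *Given any initial configuration and the clocks outside a face $f$, the probability that $f$ is pinched at time $t$ is at most $\frac32e^{-2t}$.*

*Proof.* (a) An unstable spin disagrees with at least one of its two neighbours on each of its faces. Its flip changes the number of broken bonds on that face by $0$ or $-2$.

(b) Suppose that $v$ flips to $+$. It belonged to no $-$ cycle, so $r_-$ is unchanged. A new $+$ cycle uses two $+$ neighbours of $v$, which lie with $v$ on a face. If that face was not pinched, its five sites other than $v$ were $+$. The cycle can then be rerouted around the face with the same winding vector.

(c) With four broken bonds, the six spins of $f$ form four runs, of which at least two have length one. A spin in such a run is unstable whatever happens outside $f$, and its flip removes two broken bonds. So the number of broken bonds drops from 4 at rate at least 2, and from 6 to 4 at rate 6. Let $V$ equal $3/2$, $1$ or $0$ according as this number is 6, 4 or smaller. Then $e^{2t}V$ is a supermartingale, which proves the bound. ∎

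On an unpinched face, the spins of each sign form an arc. The frozen state has no pinched face, so it satisfies $r_-^*=r_-$ and $r_++r_-=2$. Thus $t_p$ is finite, and $\Phi_L(0)=1$ by spin reversal.

### 4.2 Time and initial bias

Lemma 1 suggests that the configuration at time $t$ is a critical one, spoiled by defects of density $e^{-2t}$. Our main result makes this precise.

**Theorem 1.** *There are positive constants $c_1,C_1,\epsilon_0,t_0,L_0$ such that, for $k=1,2$, $|p-\frac12|\le\epsilon_0$, $t\ge t_0$ and $L\ge L_0$,*

$$
2c_1e^{-2t}\,\partial_pW_k\le\partial_tW_k\le2C_1e^{-2t}\,\partial_pW_k. \tag{4.1}
$$

The upper bound is quickly proved. A decisive site lies on a pinched face $f$, by Lemma 1(b), and $f$ is pivotal by monotonicity. Pivotality depends only on the data outside $f$. Lemma 1(c) and (3.4) then give $\partial_tW\le9e^{-2t}L^2a_0$, and (3.2) applies. The lower bound is proved in Section 5.

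Enlarge $t_0$ so that $4C_1e^{-2t_0}\le\epsilon_0$. By (4.1), the function $u\mapsto W_k\big(p-b(e^{-2t}-e^{-2u}),u\big)$ is non-increasing for $b=C_1$ and non-decreasing for $b=c_1$. Hence, for $|p-\frac12|\le\epsilon_0/2$ and $t_0\le t\le s\le\infty$,

$$
W_k(p-C_1\Delta,s)\le W_k(p,t)\le W_k(p-c_1\Delta,s),\qquad\Delta=e^{-2t}-e^{-2s}. \tag{4.2}
$$

For $s=\infty$ this is the equivalence between time and bias. It has two consequences.

**Theorem 2.** *Let $p_c(t)$ be the infimum of the densities $p$ for which $\sigma_t$ has an infinite $+$ cluster in the plane. For all $t\ge0$,*

$$
ce^{-2t}\le p_c(t)-\tfrac12\le Ce^{-2t}.
$$

**Theorem 3.** *Let $p=1/2$.*

(a) *We have $P(t_{p_1}\le c\ln L)\to0$ as $L\to\infty$, and $P(t_p>t)\le CLe^{-2t}$. So both times lie between $c\ln L$ and $(\frac12+o(1))\ln L$ with probability tending to one.*

(b) *The frozen state has exponent $\nu$ if and only if $t_{p_1}/\ln L$ and $t_p/\ln L$ both converge in probability to $1/(2\nu)$.*

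## 5. Detailed analysis

We proceed as follows.

- Subsection 5.1 shows that a large region is not much more likely to be pivotal than one face.
- Subsection 5.2 turns a pivotal face into a long-lived pinch, and completes the proof of Theorem 1.
- Subsections 5.3 and 5.4 prove Theorems 3 and 2.

### 5.1 Large pivotal regions

Comparisons between coarse and local pivotality are a known device in dependent percolation; see for instance [12]. We obtain ours from a variance bound.

**Lemma 2.** *For every $\delta>0$ there are $\tau,\epsilon,L_0,C$ such that $a_r\le Ce^{\delta r}a_0$ for all $r$, whenever $t\ge\tau$, $|p-\frac12|\le\epsilon$ and $L\ge L_0$.*

*Proof.* We first show that long circuits are cheap. Put $\gamma=\delta/50$. Proposition A(a) of the Appendix provides an arbitrarily large $n$ and a time $\tau$ at which a $+$ circuit in $B_{Kn}$ surrounds $B_n$ with probability at least $c_*$. By continuity and locality, the bound $c_*/2$ holds for both signs when $p$ is near $1/2$ and $L$ is large.

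Cover $C_{\lfloor5r/2\rfloor}$ by $O(r/n)$ translates of $B_n$. If each is surrounded by such a circuit and $r$ is large, no $-$ $*$-path crosses $B_{3r}\setminus B_{2r}$. This annulus then contains a $+$ circuit around $B_{2r}$. If $n$ was chosen large enough, positive correlations show that this happens at time $\tau$ with probability at least $e^{-\gamma r}$, for large $r<L/20$. The same holds for $-$ circuits.

Covering instead two closed curves that wind in independent directions, we force $r_+=2$, or $r_-=2$. This gives $W(1-W)\ge e^{-\gamma L}$. By (3.3) applied to the whole torus, $1\le2L^2e^{\gamma L}a_0$, which proves the lemma for $r\ge L/20$.

For smaller $r$, write $\sigma^\pm=\sigma^{B_r,\pm}$ and take $\rho>r$. Let $F,F^+,F^-$ be the probabilities of $A$ for $\sigma,\sigma^+,\sigma^-$, conditional on the data outside $B_\rho$. Suppose that, for a constant $q>0$ and a random variable $x\in[0,1]$,

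$$
qF^+\le F+x,\qquad q(1-F^-)\le1-F+x. \tag{5.1}
$$

Then (3.3) gives

$$
a_r=E[F^+-F^-]\le E[F^+(1-F^-)]\le q^{-2}\big(|B_\rho|\,a_0+2Ex\big). \tag{5.2}
$$

We use this twice. In both cases we rely on the fact that the spins inside a contractible circuit of constant sign affect neither $r_+$ nor the evolution outside it.

First take $\rho=r+1$. If $C_{r+1}$ is initially $+$, then $A$ has the same outcome for $\sigma$ and $\sigma^+$. If it is initially $-$, the same is true for $\sigma$ and $\sigma^-$. Positive correlations give (5.1) with $x=0$ and $q=4^{-|C_{r+1}|}$. Hence

$$
a_r\le C^{r+1}a_0\qquad(r\le L/5). \tag{5.3}
$$

Next take $\rho=4r$, with $r$ large. Let $N$ be the event that $B_{4r}$ contains a chain of $r$ rings before time $\tau$. By (2.1), its probability is at most $\epsilon_r=Cr^2(12e\tau/r)^r$. Let $S$ be the event that $\sigma^+_\tau$ has a $+$ circuit around $B_{2r}$ in $B_{3r}\setminus B_{2r}$.

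The event $S\setminus N$ depends only on the data in $B_{4r}$. So the conditional probability of $S$ is at least $e^{-\gamma r}-\epsilon_r\ge q:=\frac12e^{-\gamma r}$. On $S\setminus N$, the configurations $\sigma_\tau$ and $\sigma_\tau^+$ agree outside $B_{2r}$ and share the circuit, so $A$ has the same outcome for both processes. On $N$ the outcomes can differ only if $B_{4r}$ is pivotal.

Positive correlations now give the first inequality of (5.1), with $x=\epsilon_r1_{\{B_{4r}\text{ pivotal}\}}$. The second follows in the same way from $-$ circuits. Therefore

$$
a_r\le4e^{2\gamma r}\big(|B_{4r}|\,a_0+2\epsilon_ra_{4r}\big).
$$

Since $\epsilon_r$ decays faster than any exponential, (5.3) gives $\epsilon_ra_{4r}\le Ca_0$. Bounded values of $r$ are covered by (5.3). ∎

### 5.2 Construction of a long-lived pinch

By (3.2), the lower bound in Theorem 1 follows from

$$
a_0\le Ce^{2t}L^{-2}\,\partial_tW. \tag{5.4}
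$$

We modify a realisation in which $f_0$ is pivotal into one with a decisive site. The cost will be a bounded factor and two silent clocks. In this subsection $\sigma^\pm=\sigma^{B_0,\pm}$.

**Step 1. Discarding atypical realisations.** Let $\mathcal B_n$ be the event that at least one of the following occurs:

- $B_{5n}$ contains a chain of $n$ rings before time $(n+1)/100$;
- a face in $B_{5n}$ is pinched at time $n/100$, in $\sigma^+$ or in $\sigma^-$.

Given the data outside $B_{5n}$, its probability is at most $Cn^2e^{-n/50}$, by (2.1) and Lemma 1(c). If $f_0$ is pivotal, so is $B_{5n}$. Lemma 2 with $\delta=1/500$ therefore gives

$$
P(f_0\text{ pivotal},\,\mathcal B_n)\le Cn^2e^{-n/50}a_{5n}\le Cn^2e^{-n/100}a_0 .
$$

Let $G$ be the event that $f_0$ is pivotal and no $\mathcal B_n$ with $n\ge R$ occurs. Fix the constant $R$ so large that

$$
P(G)\ge a_0/2,
$$

and that the construction of Step 3 fits in $B_R$. Put $T=R/100$. We take $t\ge\max(\tau,T)$ and $L$ much larger than $R$, and consider a realisation in $G$. Note that $\sigma_T^+$ and $\sigma_T^-$ agree outside $B_R$.

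**Step 2. Reduction to a static problem.** Grow a set $I_s$, for $T\le s\le t$, starting from $I_T=B_R$. A site is added when it rings while sharing a face with a site of the set. Call a ring *inner* if its site is in the set or is added by that ring, and *outer* otherwise. Let $\mathcal F$ be the set of faces that meet $I_t$.

After an inner ring, every ring on the same faces is inner. We may therefore perform all outer rings first, and then all inner rings. Outer rings neither change nor consult spins in $B_R$. They turn $\sigma_T^\pm$ into two configurations $\eta^\pm$ that agree outside $B_R$.

No face of $\mathcal F$ is pinched in $\eta^\pm$. Indeed, suppose that $f$ first meets the growing set at a time $s\in[n/100,(n+1)/100)$. On $f$, the spins of $\eta^\pm$ are those of $\sigma^\pm$ just before $s$. Since $\mathcal B_n$ fails, $I_s\subset B_{R+n}$. So $f$ lies in $B_{5n}$, and it has been unpinched since time $n/100$.

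By Lemma 1(a,b), the inner rings do not change $r_+$. Since $f_0$ is pivotal, (3.1) gives

$$
r_+(\eta^+)\ge k,\qquad r_-^*(\eta^-)\ge3-k.
$$

Take self-avoiding cycles that realise these ranks. The $-$ cycles can be chosen to jump across a face only if it is not in $\mathcal F$, because the $-$ spins of an unpinched face form an arc.

Cut the cycles into their excursions outside $B_R$, counting a cycle that avoids $B_R$ as one excursion. Each excursion has a winding vector, obtained by closing it inside $B_R$. Keep $k$ plus excursions with independent vectors, and $3-k$ minus excursions with independent vectors.

Their endpoints on $C_R$ will be called *terminals*. There are at most six, and at most four of them are $+$. No site is a terminal of both signs, since it has only one neighbour outside $B_R$.

Now replace the spins of $\sigma_T^+$ in $B_R$ by any filling $\xi$, and run the same rings up to time $t$. The outer rings give the same result as before outside $B_R$. We have two cases.

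(i) If $\xi$ joins all $+$ terminals by $+$ paths, then $r_+\ge k$ at time $t$, because the resulting cycles persist.

(ii) If $\xi$ joins all $-$ terminals by $-$ paths, then $r_+<k$ at time $t$. To see this, consider the resulting $*$-cycles. An endpoint of a jump lies on a face outside $\mathcal F$, so it has no inner ring. Every other site has two neighbours on the cycle. No site of the cycle can flip first, and so $r_-^*\ge3-k$.

**Step 3. The filling.** We first check that the terminals can be led inwards by disjoint paths. Each of the six sides of $C_j$ is a path on which $j+1$ entries, bonded to $C_{j+1}$, alternate with $j$ exits, bonded to $C_{j-1}$.

Suppose that at most six paths have just entered $C_j$, with $j\ge6$. Each side has an unused entry. Moving every path on that side one step towards it brings the paths to distinct exits, and hence to $C_{j-1}$. Before this step, we may slide one path along $C_j$ to any entry between the two neighbouring paths. A bounded number of such moves produces any arrangement with the given cyclic order.

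Alternate horizontal rows of faces are disjoint and cover all sites. Near $f_0$, take a rectangular stack of segments of these rows. Make them $-$, except for one $+$ row for each $+$ terminal. The $+$ rows are well separated, have $-$ rows above and below them, and protrude from both sides of the stack. Join their right ends by a band of $+$ faces.

On the left, join each $+$ terminal to its row, and each $-$ terminal to a $-$ row, by disjoint paths of the corresponding sign. Make the remaining sites of $B_R$ minus. There are finitely many sequences of terminal signs, so one value of $R$ suffices for all of them.

In the middle of each $+$ row choose a face $g$, with top site $v$ and bottom site $w$. The *gate* at $g$ consists of the six sites of $g$ and the top and bottom sites of the two adjacent faces of the row. We allow it three states:

- *open*: all ten spins are $+$;
- *shut*: all ten spins are $-$;
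- *pinched*: $v$ and $w$ are $-$, and the other eight spins are $+$.

Every neighbour of a gate lies on a face of constant sign outside the gate. Hence the state of a gate has no effect on the evolution of any other spin. Open and shut gates are stable. In a pinched gate only $v$ and $w$ are unstable.

With all gates open, case (i) holds. With all gates shut, the $-$ rows are connected through the gates and case (ii) holds. Open the gates one at a time. At some gate, the value of $r_+$ at time $t$ passes from below $k$ to at least $k$. Put this gate in the pinched state, and keep the others as they were at that step. This defines $\xi$.

As long as $v$ and $w$ do not ring, the pinched gate cuts its row and gives the same $r_+$ as the shut gate. Flipping $v$ gives the same $r_+$ as the open gate. Thus $v$ is decisive at time $t$ if the clocks of $v$ and $w$ are erased.

**Step 4. The cost.** It remains to produce $\xi$ at time $T$ by changing the data. We use the notion of a consistent cut from distributed computing [13].

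Let $\mathcal D$ be the smallest set of rings that contains all rings in $B_{R+1}$ up to time $T$, and that contains, with each ring, all earlier rings at the same and neighbouring sites. Since $\mathcal B_R$ fails, these rings lie in $B_{2R+1}$.

Apply the rings of $\mathcal D$ to $\sigma_0^+$, use the result as a new initial condition, and delete $\mathcal D$. By reordering, the configuration at time $T$ is still $\sigma_T^+$. No site of $B_{R+1}$ now rings before $T$. We can therefore replace the initial spins in $B_R$ by $\xi$. At time $T$ we obtain $\xi$ inside $B_R$ and $\sigma_T^+$ outside.

Let $E$ be the event that, for some face in $B_R$, the top site is decisive at time $t$ once the top and bottom clocks of that face are erased. We have mapped $G$ into $E$ by changing initial spins in $B_{2R+1}$ and deleting rings in $B_{2R+1}\times[0,T]$.

For a unit-rate Poisson process $\omega$, a region $U$ of volume $|U|$ and a function $h\ge0$, the Mecke formula [14] gives

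$$
\Big\langle\sum_{\mathcal D\subset\omega\cap U}h(\omega\setminus\mathcal D)\Big\rangle=e^{|U|}\,\langle h(\omega)\rangle ,
$$

where the brackets denote expectation. Summing also over the choices of initial spins, we obtain

$$
P(G)\le(4e^T)^{|B_{2R+1}|}\,P(E).
$$

For a given face, the event in the definition of $E$ is independent of the two erased clocks. These clocks are silent up to time $t$ with probability $e^{-2t}$. By (3.4) and translation invariance,

$$
P(E)\le e^{2t}\sum_{v\in B_R}P(v\text{ is decisive at time }t)\le Ce^{2t}L^{-2}\,\partial_tW .
$$

Together with $P(G)\ge a_0/2$, this proves (5.4) and Theorem 1. ∎

### 5.3 Percolation times

We need a polynomial bound on the width of the critical window.

**Lemma 3.** *There is $\kappa>0$ such that, for $s=2\ln L$, $0\le\epsilon\le1/4$ and $L$ large,*

$$
W_1(\tfrac12-\epsilon,s)+1-W_2(\tfrac12+\epsilon,s)\le C\exp(-c\,\epsilon L^\kappa).
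$$

*Proof.* In the frozen state at $p=1/2$ we have $W_1+W_2=1$, so $W_1\ge1/2$. Divide the directions of winding vectors, modulo $\pi$, into three sectors permuted by the lattice rotations. Each sector contains the direction of some $+$ cycle with probability at least $1/6$. Cycles in two different sectors force $r_+=2$. Positive correlations thus give $W_2\ge1/36$ and $W_1\le35/36$. By Lemma 1, these bounds hold at time $s$ up to an error $O(L^{-2})$.

We now use the OSSS inequality [15]. If a randomised algorithm determines an event $A$ of independent variables, and reads each variable with probability at most $\theta$, then

$$
\mathrm{Var}(1_A)\le\theta\sum_xP(\text{resampling variable $x$ changes }1_A).
$$

Our variables are the data at the sites, so each term of the sum is at most $a_0$.

Let $\Gamma$ be a uniformly random translate of two closed rows of faces that wind in different directions. Every winding $*$-cycle meets $\Gamma$. If $p\le1/2$, explore the $+$ clusters that meet $\Gamma$ at time $s$. If $p>1/2$, explore the $-$ $*$-clusters instead. By (3.1), either exploration determines $A$. To find a spin, read the data backwards along the chains that lead to it.

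With probability $1-O(L^{-1})$ there is no chain of $(\ln L)^2$ rings before time $s$. In that case a site is read only if it is within distance $2\sqrt L$ of $\Gamma$, or if a path of the explored kind runs from distance $L^{1/4}$ of it to distance $L^{1/2}$. Monotonicity in $p$, locality and Proposition A(b) with $N=\sqrt L$ give $\theta\le CL^{-\kappa}$ for some $\kappa>0$.

By (3.2), it follows that $\partial_pW\ge cL^\kappa W(1-W)$. Integrating from $p=1/2$ proves the lemma. ∎

*Proof of Theorem 3.* Put $m=W_1(\frac12,t)+W_2(\frac12,t)$. The variable $r_++r_-$ takes values in $\{0,1,2\}$ and has mean $2m$. Hence

$$
m\le P(t_{p_1}\le t)\le2m,\qquad1-m\le P(t_p>t)\le2(1-m). \tag{5.5}
$$

By (4.2) with $s=\infty$,

$$
\Phi_L(C_1e^{-2t})\le m\le\Phi_L(c_1e^{-2t}). \tag{5.6}
$$

Take $t=\frac y2\ln L$. Since $\Phi_L$ is monotone, the constants in (5.6) are absorbed by an arbitrarily small change of $y$. This proves part (b).

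For part (a), take $t=\frac\kappa4\ln L$. Equation (4.2) with $s=2\ln L$ and Lemma 3 give $m\le C\exp(-cL^{\kappa/2})$, which proves the lower bound.

For the upper bound, $p(1-p)\partial_pW$ is the covariance of $1_A$ with the number of initial $+$ spins. The Cauchy–Schwarz inequality gives $\partial_pW\le CL$, so $1-\Phi_L(\epsilon)\le CL\epsilon$. Equations (5.5) and (5.6) then give $P(t_p>t)\le CLe^{-2t}$. ∎

### 5.4 The percolation threshold

*Proof of Theorem 2.* Fix $t\ge t_0$. In this proof, constants in the decay estimates may depend on $t$. By (4.2) with $s=2\ln L$, Lemma 3 and (3.1),

$$
\begin{aligned}
P(r_+\ge1)&\le Ce^{-cL^\kappa}&&\text{at }p=\tfrac12+\tfrac12c_1e^{-2t},\\
P(r_-^*\ge1)&\le Ce^{-cL^\kappa}&&\text{at }p=\tfrac12+2C_1e^{-2t}.
\end{aligned}\tag{5.7}
$$

Consider the first value of $p$. Let $\pi_n$ be the probability of a $+$ path from $B_0$ to $C_n$ in the plane. By positive correlations, there is a face at distance $n$ such that, with probability at least $c\pi_n/n$, this face and $f_0$ are entirely $+$ and are joined in $B_n$.

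After a rotation, the position $u$ of this face makes an angle of at most $30^\circ$ with the horizontal. If $\bar u$ is its mirror image, then $u+\bar u$ is a horizontal lattice vector, of length $\ell\in[n,2n]$. Twenty such connections, alternating between $u$ and $\bar u$, wind around the torus with $L=10\ell$.

By (2.1), each connection has the same probability on this torus as in the plane, up to an error $O(e^{-n})$. Positive correlations and (5.7) give $\pi_n\le Ce^{-cn^\kappa}$. So there is no infinite $+$ cluster.

At the second value of $p$, the same argument gives this decay for $-$ $*$-paths. By the Borel–Cantelli lemma, only finitely many $-$ $*$-circuits surround $f_0$. Hence there is an infinite $+$ cluster.

For $t<t_0$, the first bound in (5.7) at time $t_0$ also holds at time $t$, because $r_+$ never decreases. This gives the lower bound, and the upper bound follows by enlarging $C$. ∎

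## 6. Conclusions

On the honeycomb lattice, the distance to the percolation threshold closes as $e^{-2t}$. The number 2 counts the unstable spins that a pinched hexagon must contain. The percolation time is of order $\ln L$, with a prefactor determined by the frozen state alone.

Define $\ell_p(t)$ as the largest $L$ for which $P(t_p\le t)\ge1/2$. Theorem 3 gives $ce^{2t}\le\ell_p(t)\le e^{Ct}$ for large $t$. If the frozen state has exponent $\nu$, it gives $\ell_p(t)=e^{(2\nu+o(1))t}$. With the percolation value $\nu=4/3$,

$$
\alpha=\tfrac83\approx2.667,\qquad t_p\simeq\tfrac38\ln L=0.375\ln L .
$$

The values measured in [5], on a torus of a different shape, are $2.65(5)$ and $0.36$.

Percolation also occurs well before freezing. A single $-$ spin inside a cycle of twelve $+$ spins stays unstable until its clock rings. There are of order $L^2$ such spins initially. So freezing takes at least $(2-o(1))\ln L$, whereas $t_p\le(\frac12+o(1))\ln L$.

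Two questions remain open. Theorems 1–3 are unconditional, but the numbers $8/3$ and $3/8$ require $\nu=4/3$ for the frozen state, which is supported by simulations [7] and is not proved here. The proofs also rely on the stability of cycles, so they do not address the exponents reported in [5] for the square and triangular lattices.

## Appendix. Crossing estimates

We adapt Tassion's argument [16], which assumes the symmetries of the square, by using hexagons.

**Proposition A.** *There are $K,c_*,\kappa',C>0$ such that the following holds in the plane, at $p=1/2$ and time $4\ln N$, for all large $N$.*

(a) *For some $n\ge N^{1/4}$, a $+$ circuit in $B_{Kn}$ surrounds $B_n$ with probability at least $c_*$.*

(b) *A $+$ $*$-path joins $B_{\sqrt N}$ to $C_N$ with probability at most $CN^{-\kappa'}$.*

*Proof.* Give each site the closed triangle of $\Lambda$ that contains it. A *curve* means a continuous curve in the union of the $+$ triangles; curves correspond to $*$-paths. Let $H_n$ be the regular hexagon of side $n$ centred at $f_0$, with horizontal top and bottom sides. Scales are powers of two, at least 4. Positive correlations are used whenever events are combined.

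*Crossings of a hexagon.* Number the sides from 1 to 6. Let $x$ be the probability that a curve in $H_n$ joins sides 1 and 4, and $x'$ the probability for sides 1 and 3. If no curve joins 1 to 4, a $-$ curve joins $2\cup3$ to $5\cup6$. Hence $3x+2x'\ge1$. Curves from 1 to 3 and from 2 to 4 intersect, so $x\ge x'^2$. It follows that $x\ge1/10$.

Let $\alpha_n$ be the largest $\alpha\ge0$ such that, with probability at least $1/40$, the bottom side is joined in $H_n$ to a point of the top side with abscissa at least $\alpha$. This is an integer. By reflection symmetry and maximality,

$$
P(\text{the bottom side is joined to the segment }[0,\alpha_n]\text{ of the top side})\ge1/40. \tag{A.1}
$$

*Making circuits.* Let $u(n)$ be the probability that a closed curve in $H_{100n}\setminus H_n$ surrounds $H_n$. Let $y$ be a vertical lattice vector with $n/2\le|y|\le2n$. Suppose that, with probability at least $b$, bottom-to-top crossings of $H_n$ and of $H_n+y$ are joined in $H_{4n}$. Then $u(n)\ge c(b)$.

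To see this, place rotated and translated copies of the event end to end around a hexagon of side $20|y|$. Consecutive copies are connected if all three pairs of opposite sides of their common hexagon are joined. We apply this observation in two ways.

(1) *Call $n$ good if $\alpha_n\le8\alpha_{n/2}$. At a good scale, $u(n)\ge c$.*

By (A.1), some interval $J$ of length $2\alpha_{n/2}$, centred at a lattice point of the top line, is reached from the bottom of $H_n$ with probability at least $1/160$. Place a translate $H'$ of $H_{n/2}$ with its top side on that line, centred on $J$.

With probability at least $40^{-4}/10$, one cluster in $H'$ reaches both horizontal sides of $H'$ at relative abscissae $\ge\alpha_{n/2}$ and $\le-\alpha_{n/2}$. For this it suffices to have four bottom-to-top crossings, and one crossing between another pair of opposite sides. The cluster meets every crossing of $H_n$ that ends in $J$. It also meets the mirror images of such crossings in the horizontal axis of $H'$. The observation applies.

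(2) *If $u(m)\ge b$, $n\ge200m$ and $\alpha_n\le m$, then $u(n)\ge c(b)$.*

Take the crossing in (A.1) and a crossing of the mirror type, obtained by reflection in the top side. A circuit of scale $m$ around the midpoint of that side joins them. The observation applies again.

*Blocking.* Except with probability $O(N^{-1})$, there is no pinched face in $B_{2N}$, and no chain of $N^{1/4}$ rings there. This follows from Lemma 1(c) and (2.1). In that case, $-$ circuits block $+$ curves, and circuit events in well-separated annuli are determined by disjoint sets of data. Spin reversal therefore gives the following.

(3) *Suppose that $u\ge b$ at $j$ scales in $[N^{1/3},N/100]$, each at least 200 times the previous one. Then a curve crosses all the corresponding annuli with probability at most $(1-b)^j+O(N^{-1})$.*

*Finding good scales.* Suppose that $u(m)\ge b$, and that $\max(200m,N^{1/3})\le n_0\le N/C(b)$. Then $\alpha_n>m$ for some $n\in[n_0,C'(b)n_0]$. Otherwise (2) gives $u\ge c(b)$ at all these scales. Then (3), centred at the midpoint of the top side, contradicts (A.1) at the largest of them.

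At a scale that is not good, the ratio $\alpha_n/n$ is more than four times its value at the previous scale. This ratio never exceeds one. So $\alpha_n>m$ implies that there is a good scale in $[2n,\,2n\sqrt{n/m}\,]$.

Start with $m=4$. Here $u(4)\ge c$, since an initial $+$ cycle persists. With $n_0=N^{1/3}$ we obtain a good scale between $N^{1/3}$ and $CN^{1/2}$. From any good scale $m$ between $N^{1/3}$ and $N/C$, fact (1) and the same argument give another good scale in $[200m,Cm]$.

Thus $[N^{1/2},N/100]$ contains at least $c\ln N$ suitably separated good scales, and (3) proves (b). In the absence of pinched faces, a closed curve can be replaced by a lattice circuit within a bounded distance. Any of these good scales then gives (a), after halving $n$ and adjusting $K$. ∎

## References

1. A. J. Bray, Adv. Phys. **43**, 357 (1994).
2. J. J. Arenzon, A. J. Bray, L. F. Cugliandolo and A. Sicilia, Phys. Rev. Lett. **98**, 145701 (2007).
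3. K. Barros, P. L. Krapivsky and S. Redner, Phys. Rev. E **80**, 040101 (2009).
4. T. Blanchard, F. Corberi, L. F. Cugliandolo and M. Picco, EPL **106**, 66001 (2014).
5. T. Blanchard, L. F. Cugliandolo, M. Picco and A. Tartaglia, *Critical percolation in the dynamics of the 2d ferromagnetic Ising model*, arXiv:1705.06508.
6. F. Camia, C. M. Newman and V. Sidoravicius, *Approach to fixation for zero-temperature stochastic Ising models on the hexagonal lattice*, arXiv:math/0111170.
7. C. D. Howard and C. M. Newman, J. Stat. Phys. **111**, 57 (2003).
8. F. Camia and C. M. Newman, *The percolation transition in the zero-temperature Domany model*, arXiv:math/0308124.
9. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
10. G. Amir and R. Baldasso, arXiv:1902.03349; C. Alves and R. Baldasso, arXiv:1912.06524.
11. T. E. Harris, Ann. Probab. **5**, 451 (1977); T. M. Liggett, *Interacting Particle Systems*, Springer (1985), Section II.2.
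12. H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo, Duke Math. J. **172**, 839 (2023).
13. K. M. Chandy and L. Lamport, ACM Trans. Comput. Syst. **3**, 63 (1985).
14. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017), Chapter 4.
15. R. O'Donnell, M. Saks, O. Schramm and R. A. Servedio, Proc. 46th FOCS, 31 (2005). For general product spaces, see H. Duminil-Copin, A. Raoufi and V. Tassion, arXiv:1705.07978.
16. V. Tassion, Ann. Probab. **44**, 3385 (2016).
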